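\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\ga}{\mathfrak a}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

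\title{Nonvanishing for Cotangent Bundles in Kodaira Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14D06, 14J32, 32U05}
\keywords{Nonvanishing conjecture, symmetric differentials, positivity of vector bundles, abelian fibrations}

\begin{document}

\begin{abstract}
H\"oring and Peternell conjectured that a projective manifold with pseudoeffective cotangent bundle carries a non-zero symmetric differential, and they proved this for most elliptic surfaces. We prove it in every dimension for manifolds of Kodaira dimension at most one that have a good minimal model. This answers a question of Cao and H\"oring. The bound on the Kodaira dimension is optimal, even for special threefolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
H\"oring and Peternell \cite{HP20} proposed to extend the nonvanishing statement of the minimal model program from the canonical bundle to all sheaves of differential forms. For one-forms on a manifold it reads as follows.

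\begin{conjecture}\label{conj}
Let $X$ be a projective manifold. If $\Omega_X$ is pseudoeffective, then $H^0(X,S^m\Omega_X)\neq0$ for some $m>0$.
\end{conjecture}

Their main theorem \cite[Thm.1.2]{HP20} concerns minimal surfaces with $\kappa(X)=1$. It states that the pseudoeffectivity of $\Omega_X$ forces $\tilde q(X)>0$, except possibly for certain isotrivial fibrations with complex multiplication. Seo \cite{Seo24} removed the exception.

In higher dimension, Campana \cite{Cam22} reduced the conjecture to non-uniruled manifolds and proved it for those having a good minimal model with $\kappa=0$. Cao and H\"oring asked whether it holds when $K_X$ is semiample and $\kappa(X)=1$ \cite[Question 1.5]{CH23}. They gave a positive answer when the Iitaka fibration $f$ has abelian fibres and $f_*\Omega_X$ has rank one \cite[Cor.1.6]{CH23}, which is the analogue of a non-isotrivial elliptic surface.

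We settle the general case. For a fibration $f:X\to B$ onto a curve, let $m_b$ be the smallest multiplicity of a component of $f^*b$, and let
$$
\Delta_f=\sum_{b\in B}\Bigl(1-\frac1{m_b}\Bigr)b
$$
be Campana's orbifold divisor \cite{Cam04}.

\begin{theorem}\label{main}
Let $X$ be a projective manifold of any dimension, and let $f:X\to B$ be a fibration onto a smooth curve. Assume that a very general fibre is birational to a projective variety with terminal singularities and numerically trivial canonical class. Then the following are equivalent:
\begin{enumerate}[a)]
\item $\Omega_X$ is pseudoeffective;
\item $\tilde q(X)>0$ or $\deg(K_B+\Delta_f)\geq0$;
\item $H^0(X,S^m\Omega_X)\neq0$ for some $m>0$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the variation or the singular fibres of $f$. The second alternative in b) is needed from dimension three on: the threefolds fibred in Enriques surfaces of \cite{BCJW24} have finite fundamental group, while $\deg(K_B+\Delta_f)$ can be positive. For abelian fibres it is superfluous.

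\begin{corollary}\label{corab}
Let $X$ be a projective manifold with a fibration onto a curve whose general fibre is an abelian variety. Then
$$
\Omega_X \text{ is pseudoeffective}\iff \tilde q(X)>0\iff \pi_1(X)\text{ is infinite}.
$$
\end{corollary}

The case $\dim X=2$ is the theorem of H\"oring--Peternell and Seo.

\begin{corollary}\label{corkappa}
Let $X$ be a projective manifold, and let $R$ be a smooth model of the base of its MRC fibration (so $R=X$ if $X$ is not uniruled). If $\kappa(R)\leq1$ and $R$ has a good minimal model, then Conjecture \ref{conj} holds for $X$.
\end{corollary}

By abundance for threefolds, Theorem \ref{main} applies to the Iitaka fibration of every manifold with $\kappa=1$ of dimension at most four. The recent preprint \cite{OAI26} establishes nonvanishing and abundance for the canonical class in all dimensions (see also \cite{CP26}). Together with \cite{Has18} it gives good minimal models for all non-uniruled manifolds, so that Corollary \ref{corkappa} holds under the sole assumption $\kappa(R)\leq 1$. We keep the hypothesis in the statements so that no proof below depends on \cite{OAI26}.

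It is natural to hope for the same conclusion for all manifolds that are not of general type, or at least for special manifolds, where it is part of a conjecture of Campana \cite{Cam22}. This fails in the very next case.

\begin{theorem}\label{sharp}
For every $n\geq3$ there is a special projective manifold $X$ of dimension $n$ with $\kappa(X)=2$ such that $\Omega_X$ is pseudoeffective and $H^0(X,S^m\Omega_X)=0$ for all $m>0$.
\end{theorem}

\subsection{Strategy of the proof}
The proofs for isotrivial surfaces go through Kodaira's list of singular fibres. Our argument uses no description of the singular fibres.

We view a positive singular metric on the tautological bundle as a plurisubharmonic function on $T_X$. After a generically finite cover the fibres become products $A\times Z$, where $A$ is abelian and $\Omega_Z$ is not pseudoeffective. The function then descends to a vector bundle on an open curve. Up to this point we are close to \cite{CH23}.

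The main point is to control the function at the punctures. We take a holomorphic disc in $X$ and translate it by local sections of the N\'eron model of $A$. The translates form a meromorphic family of discs in the \emph{manifold} $X$, so the function is bounded on their velocities (Proposition \ref{estimate}). This estimate is used twice. If $\deg(K_B+\Delta_f)<0$, discs through the components of smallest multiplicity show that the function comes from a unitary flat piece of the Hodge bundle. Arbitrary discs then show that this piece has no monodromy around any divisor of $X$. It produces one-forms on an \'etale cover. The second step extends Sakai's computation at an $A_1$-point \cite[\S4]{Sak79} and Campana's for torus quotients \cite{Cam22}.

\subsection{Structure of the paper}
Section \ref{secpot} contains the descent statements for plurisubharmonic functions. Theorem \ref{main} and its corollaries are proved in Section \ref{secfib}, and Theorem \ref{sharp} in Section \ref{secex}.

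\section{Basic notations}

The ground field is $\C$ unless stated otherwise, and manifolds are connected. For birational geometry we follow \cite{KM98}. A fibration is a proper surjective morphism with connected fibres. A finite cover of normal varieties is quasi-\'etale if it is \'etale in codimension one. We write $\tilde q(X)$ for the supremum of the irregularities of the quasi-\'etale covers of $X$; if $X$ is smooth these covers are \'etale.

For a vector bundle $V$, the projectivisation $\PP(V^*)$ parametrises lines in $V$. We call $V^*$ pseudoeffective if the tautological class $\zeta$ on $\PP(V^*)$ is pseudoeffective. We abbreviate plurisubharmonic by psh. Recall that two psh functions which agree almost everywhere are equal.

A projective manifold $X$ is special if there is no invertible subsheaf $L\subset\Omega^p_X$ with $\kappa(L)=p>0$ \cite{Cam04}.

\section{Pseudoeffective bundles and potentials}\label{secpot}

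\subsection{Descent of potentials}

\begin{definition}
A \emph{potential} on a holomorphic vector bundle $V$ is a psh function $\varphi\not\equiv-\infty$ on its total space such that $\varphi(\lambda v)=\log|\lambda|+\varphi(v)$ for $\lambda\in\C$.
\end{definition}

Potentials correspond to singular metrics with positive curvature on $\sO_{\PP(V^*)}(1)$. So on a projective manifold, $V^*$ is pseudoeffective if and only if $V$ has a potential.

\begin{remark}\label{pullback}
Let $X$ be a projective manifold, $\varphi$ a potential on $T_X$, and $g:M\dashrightarrow X$ a meromorphic map from a complex manifold. Then $g$ is holomorphic outside an analytic set of codimension at least two, and psh functions extend across such sets. Hence $\varphi\circ dg$ is bounded above near every point of $T_M$. If $g$ is dominant, it extends to a potential.
\end{remark}

\begin{lemma}\label{descent}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of vector bundles on a projective manifold $M$. Assume that $V'^*$ is not pseudoeffective and that $V''$ is nef or zero. Then every potential $\varphi$ on $V$ is constant on the fibres of $V\to V''$.
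\end{lemma}

\begin{proof}
Fix a sufficiently ample class $a\zeta+L$ on $\PP(V^*)$, with $a\geq0$ and $L$ coming from $M$. For every $m$, the twist of the multiplier ideal of $m\varphi$ by $(m+a)\zeta+L$ is globally generated \cite[Prop.1]{Siu98}. By Demailly's inequality \cite[Prop.3.1]{Dem92}, its generators $s_i\in H^0(M,S^{m+a}V^*\otimes L)$ satisfy
$$
m\varphi(v)+a\log|v|\leq\max_i\log|s_i(v)|+O(1)
$$
with respect to smooth hermitian metrics.

Let $k$ be the degree of the polynomial $s_i$ along the fibres of $V\to V''$. Its leading term is a non-zero map $S^{m+a-k}V''\to S^kV'^*\otimes L$. So on $\PP(V'^*)$ the line bundle $\sO(k)\otimes L$ receives a non-zero map from a nef bundle, and is therefore pseudoeffective. Since $V'^*$ is not pseudoeffective, $k\leq k_0$ with $k_0$ independent of $m$.

Thus on each fibre of $V\to V''$ we have $\varphi(v)\leq\frac{k_0}m\log|v|+O(1)$ as $|v|\to\infty$, for every $m$. A psh function on an affine space with this growth is constant.
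\end{proof}

The following consequence is a variant of results in \cite[Sect.2]{Cam22} and \cite[Sect.2]{CH23}.

\begin{corollary}\label{descentZ}
Let $g:M\to M'$ be a smooth projective fibration of manifolds. Assume that the cotangent bundle of a very general fibre is not pseudoeffective. Then every potential on $T_M$ is the pull-back of a potential on $T_{M'}$.
\end{corollary}

\begin{proof}
Let $y\in M'$ be very general. By Lemma \ref{descent}, the restriction of the potential $\varphi$ to $T_M|_{M_y}$ descends to $M_y\times T_{M',y}$. There it is constant along the compact factor. So almost every fibre of the surjective submersion $dg:T_M\to T_{M'}$ lies in a level set of $\varphi$. The pull-backs of $\varphi$ by two local holomorphic sections of $dg$ therefore agree almost everywhere, hence everywhere.
\end{proof}

\begin{lemma}\label{flat}
A potential $\psi$ on a unitary flat bundle over a smooth projective curve is constant along local flat sections.
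\end{lemma}

\begin{proof}
The means of $e^\psi$ and $e^{2\psi}$ over the unit spheres of the fibres are subharmonic functions on the curve, so they are constant. In a flat trivialisation over a disc it follows that, for almost all $w$, the subharmonic functions $e^{\psi(\cdot,w)}$ and $e^{2\psi(\cdot,w)}$ are harmonic. A real harmonic function with harmonic square is constant. Hence $\psi(t,\cdot)=\psi(t',\cdot)$ almost everywhere, and so everywhere.
\end{proof}

\subsection{Families of abelian varieties}

\begin{setup}\label{setupab}
Let $C$ be a smooth projective curve and $A$ an abelian variety of dimension $g$ over $\C(C)$ with semistable reduction. Let $\sA\to C$ be its N\'eron model, $\ga$ the bundle of Lie algebras, and $\exp:\ga\to\sA$ the exponential map. The variation of Hodge structure on the first cohomology of the fibres has unipotent local monodromies. The bundle $\sH=\ga^*$ is the Hodge subbundle of its Deligne extension.

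Let $\nabla$ be the Gauss--Manin connection. Let $\sK\subset\sH$ be the kernel of the Kodaira--Spencer map, that is, the subbundle of those $\omega$ for which $\nabla\omega$ generically has values in $\sH$. We need two facts.
\begin{enumerate}
\item[(H1)] Subsheaves of $\sK$ have degree $\leq0$. A subsheaf of degree zero is a subbundle on which $\nabla$ induces a unitary flat connection without poles.
\item[(H2)] $\nabla\sK\subset\sH\otimes\Omega_C$.
\end{enumerate}
The first follows from the polystability of the logarithmic Higgs bundle \cite{Sim90}, see \cite[Sect.1]{VZ04}; note that a unitary unipotent matrix is the identity. For the second, $\nabla\omega$ has logarithmic poles and values in $\sH$. Its residue lies in the subspace $F^1\cap W_0$ of the limit mixed Hodge structure \cite{Sch73}, and this subspace is zero.

Let $C^\circ\subset C$ be a dense Zariski open set over which $\sA$ is an abelian scheme $\sA^\circ$ and the Kodaira--Spencer map has constant rank. For a local section $\omega$ of $\sK$, consider the one-form
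$$
\tilde\omega=d\langle\omega,\cdot\rangle-\langle\nabla\omega,\cdot\rangle
$$
on the total space of $\ga$. It is $\sO_C$-linear in $\omega$. Since $d\langle\omega,\lambda\rangle=\langle\nabla\omega,\lambda\rangle$ for each local section $\lambda$ of the period lattice, it descends to $\sA^\circ$. These forms and the projection to $C^\circ$ define a surjective submersion
$$
\ev:T_{\sA^\circ}\to Q:=(T_C\oplus\sK^*)|_{C^\circ}.
$$
On vertical vectors it is the projection $\ga\to\sK^*$, which we write as $\xi\mapsto\bar\xi$.

Let $a(\tau)$ be a holomorphic curve in $\sA^\circ$ over a curve $c(\tau)$ in $C^\circ$, and let $\xi$ be a section of $c^*\ga$. By definition we have
\begin{equation}\label{eqD}
\ev\bigl(\partial_\tau(\exp\xi+a)\bigr)=\ev(\partial_\tau a)+D_\tau\xi ,
\end{equation}
where $D_\tau\xi\in c^*\sK^*$ is given by $\langle\omega,D_\tau\xi\rangle=\partial_\tau\langle\omega,\xi\rangle-\langle\nabla_{\partial_\tau}\omega,\xi\rangle$. By (H2), this operator also preserves holomorphic sections when the curve $c$ passes through $C\setminus C^\circ$.
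\end{setup}

The next lemma is a form of \cite[Thm.1.3]{CH23}, which generalises \cite[Ex.1.7]{DPS94}. We give a direct proof.

\begin{lemma}\label{descentA}
Every potential $\varphi$ on $T_{\sA^\circ}$ equals $\psi\circ\ev$ for a potential $\psi$ on $Q$.
\end{lemma}

\begin{proof}
Fix $c\in C^\circ$ and $0\neq v\in T_{C,c}$, and trivialise $\ga$ near $c$. The tangent vectors over $v$ form the quotient of $\C^g\times\C^g$ by the group of vectors $\ell_\lambda=(\lambda(c),d\lambda(v))$, where $\lambda$ runs through the periods. Moving $z$ into a fundamental domain and using homogeneity, we get
$$
\varphi(z,\dot z)\leq\log(1+|z|+|\dot z|)+O(1).
$$
On a complex line with direction $\ell_\lambda$, the function $\varphi$ is periodic. It defines a subharmonic function of $x\in\C^*$ which is at most $o(|\log|x||)$ at both ends, so it is constant. Hence $\varphi$ is invariant under the complex span $\Lambda$ of the $\ell_\lambda$.

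Let $\alpha(\dot z)+\beta(z)$ be a linear form vanishing on $\Lambda$. View $\alpha$ as a constant section of $\sH$. Pairing with the periods gives $\nabla_v\alpha=-\beta$. Thus $\alpha\in\sK_c$, and the linear form is $\tilde\alpha$. So two points with the same image under $\ev$ differ by an element of $\Lambda$. We conclude as in Corollary \ref{descentZ}.
\end{proof}

\section{Fibrations over a curve}\label{secfib}

In this section $f:X\to B$ is as in Theorem \ref{main}.

\subsection{The setup}
We first split off the abelian part of the fibres equivariantly. The construction is modelled on the Albanese closure of \cite{NZ10}.

\begin{lemma}\label{cover}
There is a finite Galois extension $\KK$ of $\C(X)$, with group $\Gamma$, that has the following properties. Let $C$ be the smooth projective curve whose function field is the algebraic closure of $\C(B)$ in $\KK$.
\begin{enumerate}[a)]
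\item $\KK$ is the function field of a product $A\times Z$ over $\C(C)$. Here $A$ is an abelian variety with semistable reduction, and $Z$ is a point or a smooth projective variety whose cotangent bundle is not pseudoeffective.
\item $\Gamma$ acts on $A$ by group automorphisms $\gamma_*$ covering its action on $C$. The translation action of $A$ on $A\times Z$ satisfies $\gamma(a+x)=\gamma_*(a)+\gamma(x)$.
\end{enumerate}
These properties persist if $C$ is replaced by a finite cover that is Galois over $B$.
\end{lemma}

\begin{proof}
Fix an algebraic closure of $\C(X)$, with Galois group $G$, and let $\bar k$ be the algebraic closure of $\C(B)$ in it. A suitable isomorphism $\bar k\simeq\C$ identifies the geometric generic fibre of $f$ with a very general fibre. So it has a terminal model $F_0$ with $K_{F_0}\equiv0$. Quasi-\'etale covers of $F_0$ are again terminal with $K\equiv0$. For such varieties we have:
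\begin{itemize}
\item birational maps between them are isomorphisms in codimension one \cite[Cor.3.54]{KM98};
\item the Albanese map is a fibration that becomes a product after base change by an isogeny \cite[Thm.8.3]{Kaw85}.
\end{itemize}

Choose a quasi-\'etale cover of $F_0$ of maximal irregularity. The group $G$ acts on $F_0$ by semilinear birational maps, so the finitely many $G$-conjugates of this cover are quasi-\'etale. Their compositum is a quasi-\'etale cover $F_1$ with $G$-stable function field. Pulling back its Albanese map by multiplication by a suitable integer gives an \'etale cover $A\times Z_0\to F_1$. This cover belongs to a characteristic subgroup of the \'etale fundamental group, so its function field is also $G$-stable.

By maximality, $\tilde q(Z_0)=0$. By \cite[Thm.1.6]{HP19}, a terminal variety with $K\equiv0$ and $\tilde q=0$ does not have pseudoeffective reflexive cotangent sheaf. The same then holds for a resolution $Z\to Z_0$ \cite[Prop.4.1]{HP20}.

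As $Z_0$ is not uniruled, $\operatorname{Aut}^0(Z_0)$ is an abelian variety of dimension at most $q(Z_0)=0$ \cite{Mat63}. Hence all vector fields on $A\times Z_0$ come from $A$. An element of $G$ is an isomorphism in codimension one, so it preserves this space of vector fields. It also induces an automorphism of the Albanese variety $A$. It therefore has the form
$$
(a,z)\mapsto(\gamma_*(a)+a_\gamma,\gamma_Z(z)).
$$
Finally, $\bar k(A\times Z)=\KK\cdot\bar k$ for some finite Galois extension $\KK$ of $\C(X)$. Enlarge $\KK$ by a finite Galois extension of $\C(B)$, so that all the data are defined over $\C(C)$ and $A$ has semistable reduction.
\end{proof}

\begin{setup}\label{setupX}
We use Setup \ref{setupab} for $A$. By the N\'eron mapping property, $\Gamma$ acts on $\sA$, hence on $\ga$ and $\sK$. We shrink $C^\circ$ so that it is the preimage of an open set $B^\circ\subset B$ over which $f$ and $C\to B$ are smooth, and so that $Z$ extends to a smooth projective family $\sZ\to C^\circ$.

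Let $X'$ be a smooth projective $\Gamma$-equivariant model of $\KK$ with morphisms
$$
p:X'\to X,\qquad f':X'\to C.
$$
Choose a dense Zariski open set $X^\circ\subset X$ such that $p^{-1}(X^\circ)$ is finite \'etale over $X^\circ$ and identifies with an open subset of $\sA^\circ\times_{C^\circ}\sZ$. Translation defines a $\Gamma$-equivariant rational map $\sA\times_CX'\dashrightarrow X'$. It is regular along the zero section over $p^{-1}(X^\circ)$.

Assume now that $T_X$ has a potential $\varphi$. By Remark \ref{pullback}, Corollary \ref{descentZ} and Lemma \ref{descentA}, its pull-back to $\sA^\circ\times_{C^\circ}\sZ$ comes from a potential $\psi$ on $Q$. The restriction $\psi|_{\sK^*}$ records the values of $\varphi$ on the translation vector fields, so it is $\Gamma$-invariant.
\end{setup}

\subsection{The local estimate}

\begin{construction}\label{discs}
A \emph{test disc} is a holomorphic germ $\sigma:(\C,0)\to X$, with coordinate $\tau$, such that $\sigma(\tau)\in X^\circ$ for $\tau\neq0$. Put $N=|\Gamma|$, $\tau=s^N$ and $\epsilon=e^{2\pi i/N}$. The germ $\sigma(s^N)$ lifts to a holomorphic germ $\sigma'(s)$ in $X'$, and
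$$
\sigma'(\epsilon s)=\gamma\,\sigma'(s)
$$
for some $\gamma\in\Gamma$, the \emph{monodromy} of the lift. Set $c=f'\circ\sigma'$.

We call a section $\xi$ of $c^*\ga$ \emph{equivariant} if $\xi(\epsilon s)=\gamma_*\xi(s)$. The operator $\xi(s)\mapsto\gamma_*^{-1}\xi(\epsilon s)$ generates an action of $\Z/N$. By averaging, $c^*\ga$ has a frame $e_1,\dots,e_g$ of eigenvectors. For any such frame let $n_j\in\{1,\dots,N\}$ be the integer for which $s^{n_j}e_j$ is equivariant. For $s\neq0$ define vectors in $Q_{c(s)}$ by $q_0=\ev(\partial_\tau\sigma')$ and
\begin{equation}\label{eqq}
q_j=D_\tau(s^{n_j}e_j)=\frac{s^{n_j-N}}N\bigl(n_j\bar e_j+sD_se_j\bigr),\qquad 1\leq j\leq g.
\end{equation}
The sections $D_se_j$ are holomorphic at $s=0$, and $n_j\neq0$. So the sections $s^{N-n_j}q_j$, $1\le j\le g$, generate $c^*\sK^*$ at $s=0$.
\end{construction}

\begin{proposition}\label{estimate}
The function $\psi\bigl(\sum_{j=0}^gu_jq_j(s)\bigr)$ is bounded above for $|u_j|\leq1$ and small $s\neq0$.
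\end{proposition}

\begin{proof}
For $u=(u_1,\dots,u_g)\in\C^g$ and $s$ in a small disc, put
$$
\Phi(s,u)=p\Bigl(\exp\Bigl(\sum_{j=1}^gu_js^{n_j}e_j(s)\Bigr)+\sigma'(s)\Bigr).
$$
This is a holomorphic map to $\sA\times_CX'$, followed by a rational map which is regular at the image points with $u=0$, $s\neq0$. So $\Phi$ is a meromorphic map to $X$. By Lemma \ref{cover} b) it is invariant under $s\mapsto\epsilon s$, hence it is a meromorphic map of $(\tau,u)$.

By Remark \ref{pullback}, $\varphi(\partial_\tau\Phi)$ is bounded above for small $\tau$ and $|u_j|\leq2$. By \eqref{eqD}, outside a proper analytic subset,
$$
\varphi(\partial_\tau\Phi)=\psi\Bigl(q_0+\sum_{j=1}^gu_jq_j\Bigr).
$$
The right hand side is psh or $-\infty$ for $s\neq0$, so the bound holds on that subset as well. Homogeneity gives the assertion for $|u_0|=1$, and the maximum principle gives it for $|u_0|\leq1$.
\end{proof}

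\subsection{The unitary local system}

We stay in Setup \ref{setupX} and assume throughout this subsection that
$$
\deg(K_B+\Delta_f)<0 .
$$
For $y\in C^\circ$, consider the largest complex subspace of $\sK_y^*$ whose translations leave $\psi|_{\sK^*_y}$ invariant. Let $\sU_y\subset\sK_y$ be its annihilator. Then $\psi$ induces a function $\psi_{\sU}$ on $\sU^*_y$ that is not invariant along any complex direction.

\begin{proposition}\label{propU}
The spaces $\sU_y$ are the fibres of a non-zero $\Gamma$-stable subbundle $\sU\subset\sK$ on $C$, on which $\nabla$ is a unitary flat connection without poles. The function $\psi_\sU$ is a potential, constant along flat sections.
\end{proposition}

\begin{proof}
Let $y\in C\setminus C^\circ$ lie over $b\in B$. Choose a test disc $\sigma$ transversal, at a general point, to a component of $f^*b$ of multiplicity $m_b$. In suitable coordinates $f\circ\sigma$ is $t=\tau^{m_b}$. Since $C/\Gamma=B$, there is a lift with $c(0)=y$.

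Let $\hat C\to C$ be a finite cover whose ramification indices over each such $y$ are divisible by the local degree of $c$. Near a point over $y$ it factors through $c$. We pull everything back to $\hat C$ without changing notation. Extend $Q$ to a vector bundle $V$ on $\hat C$ by taking $q_0$ together with a frame of $\sK^*$ as a local frame at each of these points. By Construction \ref{discs} and Proposition \ref{estimate}, $\psi$ is locally bounded above on $V$. So it extends to a potential on $V$.

We have an exact sequence
$$
0\to T^*\to V^*\to\sK\to0,
$$
where the line bundle $T$ is the pull-back of $T_B$ over $B^\circ$, and is generated by $\tau^{m_b-1}\partial_t$ at the remaining points. Hence
$$
\deg T^*=\deg(\hat C/B)\cdot\deg(K_B+\Delta_f)<0 .
$$
By (H1), all subsheaves of $V^*$ have degree $\leq0$, and those meeting $T^*$ have degree $<0$. Let $W\subset V^*$ be the slope zero part of the Harder--Narasimhan filtration, with $W=0$ if there is none. Then $W$ maps injectively to $\sK$. By (H1) its image is a unitary flat subbundle.

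The quotient $V^*/W$ has only negative slopes, so it is not pseudoeffective. By Lemma \ref{descent}, $\psi$ is constant on the fibres of $V\to W^*$. In particular $W\neq0$. By Lemma \ref{flat} the induced potential on $W^*$ is constant along flat sections.

The map $\sK^*\to W^*$ is onto. So on $\hat C$ the spaces $\sU_y$ form a non-zero flat subbundle of $W$, and $\psi_\sU$ is a flat potential. Thus the $\sU_y$ form a unitary local subsystem on $C^\circ$. Its local monodromies are unipotent, hence trivial, and it extends to a flat subbundle of $\sK$ on $C$. It is $\Gamma$-stable because $\psi|_{\sK^*}$ is $\Gamma$-invariant.
\end{proof}

The flat sections of $f'^*\sU$ form a $\Gamma$-equivariant local system on $X'$. It descends to a local system $\UU$ on $X^\circ$.

\begin{proposition}\label{propmono}
The local system $\UU$ has trivial monodromy along every test disc. It extends to a local system on $X$ with finite monodromy.
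\end{proposition}

\begin{proof}
Take a test disc and a lift as in Construction \ref{discs}. Choose a flat frame $w_1,\dots,w_r$ of $c^*\sU^*$ consisting of eigenvectors for $\Z/N$. The surjection $\ga\to\sU^*$ is equivariant, so we can choose the frame $e_1,\dots,e_g$ such that $e_j$ maps to $w_j$ for $j\leq r$. Pairing with flat sections of $\sU$ shows that $q_j$ maps to $\frac{n_j}Ns^{n_j-N}w_j$.

In the frame $w_1,\dots,w_r$, the potential $\psi_\sU$ is a function on $\C^r$ that does not depend on $s$. By Proposition \ref{estimate},
$$
\psi_\sU\bigl(u_1s^{n_1-N},\dots,u_rs^{n_r-N}\bigr)
$$
is bounded above for $|u_j|\leq1/N$ and $s\to0$. Suppose that, say, $n_1<N$. Then $\psi_\sU$ is bounded above on the product of $\C$ with a polydisc around $0\in\C^{r-1}$. By Liouville's theorem it is independent of the first variable there, and by homogeneity everywhere. This contradicts the definition of $\sU$.

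So $n_j=N$ for all $j\leq r$, and the sections $w_j$ are equivariant. This is the first assertion. Applying it to discs transversal to the divisors in $X\setminus X^\circ$, we see that $\UU$ extends to $X$.

Let $F$ be a general fibre of $f$. On $F\cap X^\circ$ the system $\UU$ is trivialised by the finite cover $p$. So $\pi_1(F)$ acts through a finite group. The image of $\pi_1(F)$ is normal in $\pi_1(X)$, and the quotient is a quotient of $\pi_1(B^\circ)$. In it the $m_b$-th power of a loop around $b$ vanishes, since it lifts to the boundary of a disc in $X$. So it is a quotient of the orbifold fundamental group of $(B,\Delta_f)$, which is finite because $\deg(K_B+\Delta_f)<0$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly c) implies a).

\emph{b) implies c).} If $\tilde q(X)>0$, take a non-zero one-form on an \'etale Galois cover. The product of its conjugates descends to $X$. If $\deg(K_B+\Delta_f)\geq0$, some multiple $m(K_B+\Delta_f)$ has a non-zero section. Its pull-back as a symmetric differential is holomorphic: along a component of $f^*b$ of multiplicity $e\geq m_b$ its order is at least
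$$
m(e-1)-me(1-1/m_b)\geq0 .
$$

\emph{a) implies b).} We may assume $\deg(K_B+\Delta_f)<0$. By Proposition \ref{propmono}, $\sU$ has finite monodromy. After enlarging $C$ we may assume that this monodromy is trivial. Let $U\neq0$ be the $\Gamma$-module of flat sections of $\sU$. Let $\Gamma_0\subset\Gamma$ be the subgroup generated by the monodromies of all lifts of test discs. By Proposition \ref{propmono} it acts trivially on $U$. The normalisation $\tilde X$ of $X$ in $\KK^{\Gamma_0}$ is unramified in codimension one, hence \'etale over $X$.

The elements of $U$ are monodromy invariant classes of type $(1,0)$ on the general fibres of $f'$. By Deligne's theorem of the fixed part \cite[Thm.4.1.1]{Del71}, they are restrictions of holomorphic one-forms on $X'$. Restriction is $\Gamma$-equivariant. So if we lift a non-zero element of $U$ and average over $\Gamma_0$, we get a non-zero $\Gamma_0$-invariant one-form. It descends to $\tilde X$, hence $q(\tilde X)>0$.
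\end{proof}

\begin{proof}[Proof of Corollary \ref{corab}]
Let $f:X\to B$ be the fibration. Suppose first that $\deg(K_B+\Delta_f)<0$. The first equivalence is then Theorem \ref{main}. As at the end of the proof of Proposition \ref{propmono}, the image of $\pi_1(F)$ has finite index in $\pi_1(X)$. So $\pi_1(X)$ is virtually abelian, which gives the second equivalence.

If $\deg(K_B+\Delta_f)\geq0$, it suffices to show that $\tilde q(X)>0$. Let $t$ be a coordinate at $b$, and let $d$ be the greatest common divisor of the multiplicities in $f^*b$. The generic fibre is a torsor under an abelian variety. A component of multiplicity $e$ gives a point of it over $\C((t^{1/e}))$, so $e/d$ kills its class over $\C((t^{1/d}))$. This class is therefore zero. We obtain an arc meeting $f^*b$ with multiplicity $d$, and thus $m_b=d$.

As $\deg(K_B+\Delta_f)\geq0$, there is a Galois cover $\tilde B\to B$ with ramification index $m_b$ over every $b$, and $g(\tilde B)\geq1$. The normalisation of $X\times_B\tilde B$ is \'etale over $X$, because $m_b$ divides all the multiplicities.
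\end{proof}

\begin{proof}[Proof of Corollary \ref{corkappa}]
Pseudoeffectivity of the cotangent bundle descends along fibrations with rationally connected fibres \cite[Sect.2.2]{Cam22}. So if $\Omega_X$ is pseudoeffective, then $\dim R>0$ and $\Omega_R$ is pseudoeffective. If $\kappa(R)=1$, apply Theorem \ref{main} to a resolution of the Iitaka fibration of a good minimal model. If $\kappa(R)=0$, apply it to $R\times\PP^1\to\PP^1$, which recovers Campana's result $\tilde q(R)>0$. In both cases $R$ has a non-zero symmetric differential, and we pull it back to $X$.
\end{proof}

\section{Kodaira dimension two}\label{secex}

We start from a surface studied by Sakai \cite[\S4]{Sak79}, see also \cite[Ex.2.3]{HP20}. Over it we build an elliptic threefold with double fibres along some curves, in the spirit of \cite{BT04}. Its symmetric differentials are governed by an interpolation problem in two variables.

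\subsection{Twelve points}
Give $t$ weight $1$ and $y$ weight $3$, and let $R_m\subset\C[t,y]$ be the space of polynomials of weighted degree at most $6m$. Then
$$
\dim R_m=\sum_{j=0}^{2m}(3j+1)=6m^2+5m+1 .
$$
The next lemma adapts Nagata's specialisation to a curve \cite{Nag59}.

\begin{lemma}\label{nagata}
There are points $o_j=(t_j,y_j)\in\C^2$, $1\leq j\leq12$, with $t_1,\dots,t_{10}$ distinct, $t_{11}=t_1$ and $t_{12}=t_2$, such that for every $m\geq1$:
\begin{enumerate}[a)]
\item some non-zero $P\in R_m$ has multiplicity $\geq m-1$ at all the $o_j$;
\item no non-zero $P\in R_m$ has multiplicity $\geq m$ at all the $o_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) holds for any points, since it imposes only $6m(m-1)$ linear conditions.

For b), let $G=y^2-g(t)$ with $g$ a squarefree sextic. Let $\Sigma$ be the smooth completion of $\{G=0\}$, with points $\infty_\pm$ at infinity. Take $o_1,\dots,o_{10}$ on $\{G=0\}$ with distinct $t_j$ and $y_j\neq0$, and let $o_{11},o_{12}$ be the conjugates of $o_1,o_2$. If $o_{10}$ is very general, the degree zero divisor $6(\infty_++\infty_-)-\sum o_j$ is not torsion. Hence for $k\geq1$:
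\begin{equation}\label{eqdiv}
\text{if $P\in R_k$ and $P|_\Sigma$ has order $\geq k$ at all the $o_j$, then $P\in G\cdot R_{k-1}$.}
\end{equation}
The evaluation map $R_1\to\C^{12}$ kills $G$, and $\dim R_1=12$. So we can choose $c_j\in\C$ such that $(c_jy_j)_j$ is not in its image. We claim that the points $(t_j,y_j+\lambda c_j)$ satisfy b) for very general $\lambda$.

For fixed $m$, the values of $\lambda$ where b) fails form a Zariski closed set. Suppose that it is all of $\C$. Then there is a polynomial family $P_0+\lambda P_1+\cdots$ in $R_m$, with $P_0\neq0$, having multiplicity $\geq m$ at the moving points. By \eqref{eqdiv} and induction we may assume $P_0=G^m$. Let $\mathfrak m_j$ be the maximal ideal of $o_j$. The terms linear in $\lambda$ show that, for $k=m$, the polynomial $P=P_1\in R_k$ satisfies
$$
P+2mc_j\,y\,G^{k-1}\in\mathfrak m_j^k\qquad\text{for all }j.
$$
If $k\geq2$, then $G$ divides $P$ by \eqref{eqdiv}, and $P/G$ satisfies the same condition with $k-1$ in place of $k$. We arrive at $P\in R_1$ with $P(o_j)=-2mc_jy_j$. This contradicts the choice of the $c_j$.
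\end{proof}

\subsection{The threefold}

\begin{construction}
Fix points as in Lemma \ref{nagata} and put $h=\prod_{j\leq10}(t-t_j)$. Let $C$ be the genus four curve $\eta^2=h(t)$, and let $E$ be an elliptic curve with flat coordinate $z$. On $S=C\times E$ consider the involution $\iota$ that changes the signs of $\eta$ and $z$. Let $\mu:Y\to S/\iota$ be the minimal resolution, and let $D$ be the sum of its forty disjoint $(-2)$-curves.

The form $\delta=dt/\eta$ vanishes only at the two points at infinity, to order three. Hence the $\iota$-invariant elements of $H^0(S,S^{2m}\Omega_S)$ are exactly the forms
$$
\omega_P=P(t,dz/\delta)\,\delta^{2m},\qquad P\in R_m .
$$
We view them as rational symmetric differentials on $Y$, regular outside $D$.

At a fixed point of $\iota$ take centred coordinates $(\tau,z)$ with $d\tau=\delta$. Its exceptional curve is covered by the two charts $(x,w)=(\tau^2,z/\tau)$ and $(x,w)=(z^2,\tau/z)$, and $D=\{x=0\}$ in both. Up to units, $h$ equals $x$ in the first chart and $xw^2$ in the second. In the first chart
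\begin{equation}\label{eqomega}
\omega_P=P\Bigl(t,\;w+2x\frac{dw}{dx}\Bigr)\frac{dx^{2m}}{(4x)^m}.
\end{equation}
Choose twelve distinct components $D_j\subset D$, with $D_j$ lying over $t=t_j$. Let $b_j\in D_j$ be the point $(x,w)=(0,y_j)$ of the first chart. Near $b_j$, the function $t-t_j$ is a function of $x$ with a simple zero.

There is a rational function $\beta$ on $Y$ that is regular at every point of $D\setminus\{b_1,\dots,b_{12}\}$, and such that $1/\beta$ is regular and zero at each $b_j$. Indeed, let $L=\mu^*H-\sum D_j$ with $H$ sufficiently ample. Since $L-D-K_Y$ is $\mu$-ample, we have $H^1(Y,L-D)=0$, so all sections of $L|_D$ extend to $Y$. The degree of $L$ is $2$ on each $D_j$ and $0$ on the other components. Take a section $a$ that cuts out $\sum2b_j$ on $D$ and a section $a'$ that vanishes at no $b_j$, and put $\beta=a'/a$.

Let $f:X\to Y$ be a smooth projective model of the genus one curve
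\begin{equation}\label{eqX}
h\,v^2=(hu^2)^2+\beta\,(hu^2)+1
\end{equation}
over $\C(Y)$. Its $j$-invariant is not constant, because $\beta$ is not. The solution $(u,v)=(0,1/\eta)$ gives a rational map $S\dashrightarrow X$ over $Y$.
\end{construction}

\begin{lemma}\label{expsef}
The bundle $\Omega_X$ is pseudoeffective.
\end{lemma}

\begin{proof}
Let $P\in R_m$ be as in Lemma \ref{nagata} a). We claim that $f^*\omega_P$ is a section of $S^{2m}\Omega_X\otimes\sO_X(f^*D)$. Letting $m\to\infty$ then proves the lemma. Let $\Theta$ be a component of $f^*D$ of multiplicity $e$. We work at a general point of $\Theta$.

If $e\geq2$, the two-valued forms $d\sqrt x$ and $d(w\sqrt x)$ are bounded on $X$. These are $d\tau$ and $dz$, in some order. So $f^*\omega_P$ has no pole along $\Theta$.

If $e=1$, then $\ord_\Theta h$ is odd. So the left side of \eqref{eqX} has odd order, and $\ord_\Theta(hu^2)\neq0$. If $\ord_\Theta\beta\geq0$, the right side would have the even order $\min(0,2\ord_\Theta(hu^2))$. Hence $\ord_\Theta\beta<0$, and $f(\Theta)=b_j$ for some $j$.

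Now $x$ is a local equation of $\Theta$, and $w=y_j+x\rho$ with $\rho$ holomorphic. On tangent vectors with $dx=1$ we get
$$
w+2x\,dw=y_j+x(3\rho+2x\,d\rho).
$$
By \eqref{eqomega}, the pole of $f^*\omega_P$ along $\Theta$ has order at most $m-(m-1)=1$.
\end{proof}

We will use the following standard fact. If $g$ is a fibration in genus one curves with non-constant $j$-invariant, every symmetric differential on the total space is the pull-back of a rational one on the base. Indeed, along a general fibre $F$, the preimage under $dg$ of a general tangent line is the non-split extension of $\sO_F$ by $\sO_F$. Each symmetric power of this bundle has a one-dimensional space of sections.

\begin{lemma}\label{exvan}
We have $H^0(X,S^m\Omega_X)=0$ for all $m>0$.
\end{lemma}

\begin{proof}
After squaring, it suffices to treat a section of degree $2m$. It comes from a rational symmetric differential on $Y$. The pull-back of the latter to $S$ is holomorphic, since $S\dashrightarrow Y$ factors through $X$. So the section is $f^*\omega_P$ with $P\in R_m$.

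Fix $j$ and consider the germ $x\mapsto(x,y_j+cx)$ at $b_j$, with $c\in\C$ general. For $x\neq0$ it lies in the open set over which the affine curves \eqref{eqX} embed in the fibres of $f$. Along the germ we have $\ord h=1$ and $\ord\beta<0$. We solve \eqref{eqX} in convergent Laurent series, using that a series of even order is a square.
\begin{itemize}
\item If $\ord\beta$ is even, take $u=1$. The right side has the odd order $1+\ord\beta$, so we can solve for $v$.
\item If $\ord\beta$ is odd, the roots of $T^2+\beta T+1$ are Laurent series of the odd orders $\pm\ord\beta$. Take $v=0$, and choose $u$ so that $hu^2$ is a root.
\end{itemize}
Thus the germ lifts to a holomorphic germ in $X$, and $\omega_P$ is holomorphic along it. By \eqref{eqomega} this means that $P(t(x),y_j+3cx)$ has order $\geq m$. Since $c$ is general, $P$ has multiplicity $\geq m$ at $o_j$. By Lemma \ref{nagata} b) we get $P=0$.
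\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $X_3=X$. For $n>3$, let $X_n\to X_{n-1}$ be a smooth projective model of the curve $v^2=u^4+\beta u^2+1$ over $\C(X_{n-1})$. This fibration has non-constant $j$-invariant and a rational section, so $X_n$ and $X_{n-1}$ have the same symmetric differentials. By Lemmas \ref{expsef} and \ref{exvan}, $\Omega_{X_n}$ is pseudoeffective and its symmetric powers have no sections.

The general fibre $F$ of $f_n:X_n\to Y$ is an abelian variety, so $\kappa(X_n)\leq2$ by easy addition. The form $\delta\wedge dz$ shows that $\kappa(Y)\geq0$. Subadditivity in relative dimension one \cite{Vie77} gives
$$
\kappa(X_n)\geq\kappa(X_3)\geq\kappa(Y)\geq0 .
$$
Threefolds with $\kappa\geq0$ have good minimal models, so Corollary \ref{corkappa} excludes $\kappa(X_3)\leq1$. Hence $\kappa(X_n)=2$.

Suppose finally that $L\subset\Omega^p_{X_n}$ is invertible with $\kappa(L)=p>0$. The bundle $\Omega^p_{X_n}|_F$ is an iterated extension of trivial line bundles, so the Iitaka map of $L$ contracts $F$. Thus $p\leq2$. We have $p\neq1$, since there are no symmetric differentials. By Bogomolov's theorem (see \cite[Sect.2]{Cam04}), $L$ agrees generically with the pull-back of the canonical sheaf of the base of its Iitaka map, hence with $f_n^*K_Y$. So the sections of powers of $L$ come from rational pluricanonical forms on $Y$. These become holomorphic on $S$, because $S\dashrightarrow Y$ lifts to $X_n$. We obtain $2=\kappa(L)\leq\kappa(S)=1$, a contradiction. So $X_n$ is special.
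\end{proof}

\begin{remark}
The smoothness of $X$ in Theorem \ref{main} cannot be weakened to klt singularities. Blow up the points $b_j\in Y$ and contract the strict transform of $D$. The result is an elliptic surface with quotient singularities and $\kappa=1$. By \eqref{eqomega}, the order of $\omega_P$ along the curve over $b_j$ is $\operatorname{mult}_{o_j}P-m$. So by Lemma \ref{nagata} the reflexive cotangent sheaf of this surface is pseudoeffective, while its reflexive symmetric powers have no sections.
\end{remark}

\end{document}
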